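\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\plug}[2]{#1\langle #2\rangle}
\newcommand{\emp}{\langle\cdot\rangle}
\newcommand{\hole}{{\cdot}}
\newcommand{\lz}{\mathbin{@}}
\newcommand{\lr}{\mathbin{\overrightarrow{@}}}
\newcommand{\rl}{\mathbin{\overleftarrow{@}}}
\newcommand{\gen}{\mathbin{\$}}
\newcommand{\W}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\bd}[2]{[#1\leftarrow #2]}
\newcommand{\lk}[1]{(#1\leftarrow\hole)}
\newcommand{\st}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\cs}{\mathord{:}}
\newcommand{\sr}{\mathord{\star}}
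\newcommand{\dm}{\mathord{\diamond}}
\newcommand{\inp}{\triangleright}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Final}{\mathit{Final}}
\newcommand{\ev}{\mathit{Eval}}
\newcommand{\ex}{\mathit{Exec}}

\begin{document}

\title[The Dynamic GoI Machine: A Short Proof]
{The Dynamic Geometry of Interaction Machine:\\
A Short Proof of Correctness and Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abstract machine for the lambda-calculus should compute the right
results, and should not spend much time between beta-reductions. Muroya
and Ghica proved both properties of their Dynamic GoI Machine, for
call-by-need and for the two orders of call-by-value. We give a shorter,
self-contained proof. The whole state of the machine, token included, is
read off the evaluation context, which makes simulation a local check.
The time bound then comes from counting pushes and pops. The count also
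shows that the length of a terminating execution is linear in the number
of beta-reductions, whatever the size of the term.
\end{abstract}

\maketitle

\section{Introduction}

An evaluation strategy of the lambda-calculus says which
beta-reductions are performed. An abstract machine has more to do: it
must find each redex, and deliver arguments to the variables that ask for
them. Verifying a machine therefore means showing that this extra work
leaves the result unchanged, and that there is not too much of it.

\subsection{Token-Guided Rewriting}

Girard's Geometry of Interaction (GoI)~\cite{Gir89} gives machines that
evaluate a term by moving a token around a fixed
graph~\cite{DR96,Mac95}. In Muroya and Ghica's \emph{Dynamic GoI Machine}
(DGoIM)~\cite{MG17,MG18,MG19}, the token also triggers rewrites of the
graph. Their main theorem~\cite[Thm.~5.4]{MG19} states that the
rewrites-first DGoIM is sound and complete for call-by-need,
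left-to-right call-by-value and right-to-left call-by-value, and that it
evaluates a term $t$ in time $\mathcal{O}(|t|\cdot b)$, where $b$ is the
number of beta-reductions.

Their proof has two demanding parts. One is a simulation in which the
stacks of the token are specified indirectly, as the outcome of a journey
from the root of the graph. This journey has to be analysed and rebuilt
after each reduction. The other is a bound on the number of steps, which
combines three measures with a theorem about the linear substitution
calculus~\cite{ASC14}.

\subsection{Reading the Token off the Context}

One observation simplifies both parts. If we forget where its explicit
substitutions sit, an evaluation context is a stack of frames, and each
reduction touches only the top of that stack. A frame accounts for a
fixed piece of the graph and for at most one entry in each stack of the
token. So the state of the machine can be written down outright, and no
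journey is needed. Moreover, each kind of frame is pushed by exactly one
rule and popped by exactly one rule, which settles most of the step count.

\subsection{Contributions}

We prove the theorem of Muroya and Ghica for their calculus, machine and
cost model. The proof consists of a flattening lemma
(Lem.~\ref{lem:flat}), a local simulation (Thm.~\ref{thm:sim}) and a count
(Prop.~\ref{prop:count}), and uses no external result. It gives slightly
more than the original. A terminating execution has at most $28b+9$
transitions, where \cite[Prop.~5.3]{MG19} gives
$\mathcal{O}(|t|\cdot b)$, and a term may mix the three strategies.

Sec.~\ref{sec:calc} recalls the calculus and flattens it, and
Sec.~\ref{sec:machine} recalls the machine. The simulation is in
Sec.~\ref{sec:impl} and the main theorem in Sec.~\ref{sec:cost}.
Sec.~\ref{sec:compare} compares the two proofs, and
Sec.~\ref{sec:related} discusses the origins of the ideas we use.

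\section{The Term Calculus and Its Flat Form}
\label{sec:calc}

The calculus of~\cite[Sec.~2]{MG19} has one application for each strategy:
$\lz$ for call-by-need, $\lr$ for left-to-right call-by-value and $\rl$ for
right-to-left call-by-value. We write $\gen$ for any of them. Terms,
values, answer contexts and evaluation contexts are given by
\begin{align*}
 t,u &::= x \mid \lambda x.t \mid t\gen u \mid t\bd{x}{u},
 \qquad v ::= \lambda x.t,
 \qquad A ::= \emp \mid A\bd{x}{t},\\
 E &::= \emp \mid E\bd{x}{t} \mid \plug{E}{x}\bd{x}{E}
 \mid E\lz t \mid E\lr t \mid \plug{A}{v}\lr E
 \mid t\rl E \mid E\rl\plug{A}{v}.
\end{align*}
A term is \emph{pure} if it contains no explicit substitution
$\bd{x}{u}$, and an \emph{answer} if it is of the form $\plug{A}{v}$. The
size $|t|$ counts the constructors and variable occurrences of $t$.

The \emph{sub-machine semantics} acts on \emph{enriched terms}
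$\plug{E}{\W{t}}$, where the \emph{window} $\W{\cdot}$ marks the sub-term
under evaluation. A reduction $\multimap_\chi$, with
$\chi\in\{\beta,\sigma,\epsilon\}$, applies a basic rule of
Fig.~\ref{fig:rules} inside an evaluation context. An \emph{evaluation} of
a pure term $t$ is a sequence of reductions from $\W{t}$. We keep all
binders distinct; for this it suffices to rename the copy made by
rule~(10). No rule takes a variable out of the scope of its binder, so
closed terms stay closed.

\begin{figure}[t]
\footnotesize
\[
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{2pt}
\begin{array}{r@{\quad}rcl@{\quad}|@{\quad}rcl}
 &\multicolumn{3}{c}{\text{Basic rule}}
 &\multicolumn{3}{c}{\text{Flat rule}}\\ \hline
 (1)& \W{t\lz u} &\mapsto_\epsilon& \W{t}\lz u
    & \W{t\lz u} &\leadsto& (\hole\lz u)\W{t}\\
 (2)& \plug{A}{\W{\lambda x.t}}\lz u &\mapsto_\beta&
      \plug{A}{\W{t}\bd{x}{u}}
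    & (\hole\lz u)\W{\lambda x.t} &\leadsto& \bd{x}{u}\W{t}\\
 (3)& \W{t\lr u} &\mapsto_\epsilon& \W{t}\lr u
    & \W{t\lr u} &\leadsto& (\hole\lr u)\W{t}\\
 (4)& \plug{A}{\W{v}}\lr u &\mapsto_\epsilon& \plug{A}{v}\lr\W{u}
    & (\hole\lr u)\W{v} &\leadsto& (v\lr\hole)\W{u}\\
 (5)& \plug{A}{\lambda x.t}\lr\plug{A'}{\W{v}} &\mapsto_\beta&
      \plug{A}{\W{t}\bd{x}{\plug{A'}{v}}}
    & ((\lambda x.t)\lr\hole)\W{v} &\leadsto& \bd{x}{v}\W{t}\\
 (6)& \W{t\rl u} &\mapsto_\epsilon& t\rl\W{u}
    & \W{t\rl u} &\leadsto& (t\rl\hole)\W{u}\\
 (7)& t\rl\plug{A}{\W{v}} &\mapsto_\epsilon& \W{t}\rl\plug{A}{v}
    & (t\rl\hole)\W{v} &\leadsto& (\hole\rl v)\W{t}\\
 (8)& \plug{A}{\W{\lambda x.t}}\rl\plug{A'}{v} &\mapsto_\beta&
      \plug{A}{\W{t}\bd{x}{\plug{A'}{v}}}
    & (\hole\rl v)\W{\lambda x.t} &\leadsto& \bd{x}{v}\W{t}\\
 (9)& \plug{E}{\W{x}}\bd{x}{\plug{A}{u}} &\mapsto_\epsilon&
      \plug{E}{x}\bd{x}{\plug{A}{\W{u}}}
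    & \bd{x}{u}\W{x} &\leadsto& \lk{x}\W{u}\\
 (10)& \plug{E}{x}\bd{x}{\plug{A}{\W{v}}} &\mapsto_\sigma&
      \plug{A}{\plug{E}{\W{v'}}\bd{x}{v}}
    & \lk{x}\W{v} &\leadsto& \bd{x}{v}\W{v'}
\end{array}
\]
In (9), $u$ is not of the form $u_1\bd{y}{u_2}$. In (10), $v'$ is $v$ with
fresh bound variables.
\caption{Sub-Machine Semantics (Left) and Its Flat Form (Right)}
\label{fig:rules}
\end{figure}

An enriched term has only one parse. The position of the window fixes
everything except the choice of $E'$ in $\plug{E'}{x}\bd{x}{E}$. Say that
the term $\plug{E'}{x}$ \emph{needs} the displayed occurrence of $x$ if
that occurrence is free. By induction on terms, an answer needs no
occurrence and any term needs at most one. Indeed, an application inherits
its needed occurrence from the operand evaluated first or, under
call-by-value, from the other operand when the first is an answer; and
$t\bd{y}{u}$ inherits it from $u$ if $t$ needs $y$, and from $t$ otherwise.

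We now forget the positions of explicit substitutions. A \emph{frame} is
one of
\[
 (\hole\lz u),\quad (\hole\lr u),\quad (v\lr\hole),\quad
 (t\rl\hole),\quad (\hole\rl v),\quad \lk{x},
\]
and a \emph{binding} is a letter $\bd{x}{u}$. We consider words of frames
and bindings \emph{in which bindings commute with every letter}. Such a
word is a stack of frames, with its top on the right, together with an
unordered heap. Define the word $E^\flat$ by taking $\emp^\flat$ to be
empty and
\begin{align*}
 (E\lz u)^\flat &= (\hole\lz u)\,E^\flat, &
 (\plug{A}{v}\lr E)^\flat &= A^\flat\,(v\lr\hole)\,E^\flat,\\
 (E\lr u)^\flat &= (\hole\lr u)\,E^\flat, &
 (E\rl\plug{A}{v})^\flat &= A^\flat\,(\hole\rl v)\,E^\flat,\\
 (t\rl E)^\flat &= (t\rl\hole)\,E^\flat, &
 (\plug{E'}{x}\bd{x}{E})^\flat &= E'^\flat\,\lk{x}\,E^\flat,\\
 &&(E\bd{x}{\plug{A}{u}})^\flat &= A^\flat\,\bd{x}{u}\,E^\flat,
\end{align*}
where $u$ in the last clause is not of the form $u_1\bd{y}{u_2}$. The word
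$A^\flat$ has bindings only. Every clause puts a prefix in front of
$E^\flat$, so $\plug{E}{E'}^\flat=E^\flat E'^\flat$. The \emph{flat form} of
$\plug{E}{\W{t}}$ is $E^\flat\W{t}$.

\begin{lem}[Flattening]
\label{lem:flat}
The following hold along any evaluation of a pure closed term $t_0$.
\begin{enumerate}
\item[(a)] A reduction by rule $(i)$ changes the flat form from $PL$ to
 $PR$, where $P$ is a word and $L\leadsto R$ is an instance of flat
 rule $(i)$.
\item[(b)] Every term held by a frame, a binding or the window of a flat
 form is a sub-term of $t_0$, up to the names of variables.
\item[(c)] An enriched term $\plug{A}{\W{v}}$ has no reduction, and any
 other has exactly one.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) and (b) together, by induction along the evaluation. The
context around a basic rule gives the same prefix before and after the
reduction, so for (a) it is enough to flatten the two sides of the basic
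rule. This yields the two sides of the flat rule behind a common prefix.
The prefix is empty for (1), (3), (6); it is $A^\flat$ for (2), (4), (7);
it is $A^\flat A'^\flat$ for (5), (8); and it is $A^\flat E^\flat$ for
(9), (10). In (2) we use that $u$ is pure, by (b), so that the new
substitution flattens to a single binding. Flat rules only move terms,
rename them, or pass to sub-terms, so they preserve (b).

For (c), the term in the window is pure by (b). An application selects
one of (1), (3), (6). A variable is bound, by closedness, by a substitution
around the window, and this selects (9). For a value, either the context is
an answer context and no rule applies, or it has an innermost constructor
that is not of the form $E\bd{x}{t}$. The six possibilities for that
constructor select (2), (4), (5), (7), (8) and (10).
\end{proof}

\section{The Graph-Rewriting Machine}
\label{sec:machine}

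We recall the rewrites-first DGoIM~\cite[Sec.~3]{MG19}, writing graphs as
lists of nodes.\footnote{The transitions and the translation of terms are
given in~\cite{MG19} as pictures, which were missing from the copy we
worked with. Our transcription rests on the accompanying text and on our
recollection of the pictures. It agrees with the stack contents and
step counts stated in the simulation theorem of that paper and its proof.}

\subsection{Graphs with Named Links}

Nodes are joined by \emph{links} $a,b,c,e,f,g,h$, and contraction nodes
are named by variables. A graph is a finite set of the following
\emph{items}, taken up to renaming. A comma denotes union.
\begin{center}
\begin{tabular}{ll}
 ${\gen}(e,f,a)$ & application node with input $e$, function output $f$,
   argument output $a$\\
 $\lambda(f,b,c)$ & abstraction node with input $f$, body link $b$,
   variable link $c$\\
 $D(f,g)$ & dereliction node with input $f$ and output $g$\\
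 $C_x(a)$ & contraction node named $x$, with output $a$\\
 $e\inp x$ & the link $e$ is an input of the contraction node $x$\\
 $\oc(g,h)\{G\}$ & box around $G$, whose principal door has input $g$
   and output $h$
\end{tabular}
\end{center}
A link has at most one node at each end, and the \emph{root} $e_0$ has
none below it. Two features of the pictures are implicit in this
notation. The arity of $C_x$ is the number of items $e\inp x$, and the
wire $e\inp x$ crosses one auxiliary door for each box it leaves on the way
to $C_x$. The token never visits an auxiliary door.

\subsection{States and Transitions}

A \emph{state} is a graph with a token. A token $(e\up,S,B)$ or
$(e\dn,S,B)$ has a position $e$, a direction, a \emph{computation stack}
$S$ over $\sr,\lambda,@$, and a \emph{box stack} $B$ over $\sr,\oc,\dm$ and
links. The empty stack is $\square$. A raised \emph{rewrite flag},
$\lambda$ or $\oc$, is shown as a superscript on the direction. The states
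$\Init(G)$ and $\Final(G)$ have graph $G$ and tokens
$(e_0\up,\square,\sr\cs\square)$ and $(e_0\dn,\square,\oc\cs\square)$
respectively. An \emph{execution} on $G$ is a sequence of the transitions
of Fig.~\ref{fig:trans} from $\Init(G)$.

\begin{figure}[t]
\small
Pass transitions, which are labelled $\epsilon$ and keep the graph:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\qquad}rcl}
 {\lz}(e,f,a) & (e\up,S,B)&\to&(f\up,@\cs S,B)\\
 {\lr}(e,f,a) & (e\up,S,B)&\to&(f\up,\sr\cs S,B)\\
              & (f\dn,\lambda\cs S,B)&\to&(a\up,S,\sr\cs B)\\
 {\rl}(e,f,a) & (e\up,S,B)&\to&(a\up,S,\sr\cs B)\\
 {\lr}(e,f,a)\text{ or }{\rl}(e,f,a)
              & (a\dn,S,\oc\cs B)&\to&(f\up,@\cs S,B)\\
 \lambda(f,b,c) & (f\up,\sr\cs S,B)&\to&(f\dn,\lambda\cs S,B)\\
              & (f\up,@\cs S,B)&\to&(b\up^{\lambda},S,B)\\
 D(f,g)       & (f\up,S,B)&\to&(g\up,S,\dm\cs B)\\
 e\inp x,\ C_x(a) & (e\up,S,B)&\to&(a\up,S,e\cs B)\\
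 \oc(g,h)\{G\} & (g\up,S,\sr\cs B)&\to&(g\dn,S,\oc\cs B)\\
              & (g\up,S,X\cs B)&\to&(h\up^{\oc},S,X\cs B)\quad(X\neq\sr)
\end{array}
\]
Rewrite transitions:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llcll}
 {\gen}(e,f,a),\ \lambda(f,b,c) & (b\up^{\lambda},S,B) &\to_\beta&
   \text{no node; } b:=e,\ c:=a & (e\up,S,B)\\
 D(f,g),\ \oc(g,h)\{G\} & (h\up^{\oc},S,\dm\cs B) &\to_\epsilon&
   G;\ h:=f & (f\up,S,B)\\
 e\inp x,\ C_x(a),\ \oc(a,h)\{G\} & (h\up^{\oc},S,e\cs B) &\to_\sigma&
   \oc(e,h')\{G'\},\ C_x(a),\ \oc(a,h)\{G\} & (e\up,S,B)
\end{array}
\]
\caption{Transitions of the DGoIM}
\label{fig:trans}
\end{figure}

In the figure, $b:=e$ merges the link $b$ into $e$. The second rewrite
\emph{opens} a box and the third \emph{copies} one. Copying requires the
wires that leave the box to end in contraction nodes other than $C_x$.
The copy has fresh names for its links and its own contraction nodes,
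and an item $b\inp y$ with $C_y$ outside the box is copied as
$b'\inp y$. In any state, the position, direction, flag and tops of the
stacks select at most one transition. The machine is thus deterministic,
and it stops at $\Final(G)$.

\section{Implementation of the Three Strategies}
\label{sec:impl}

The translation of~\cite[Sec.~4]{MG19} sends a term $t$ to the following
graph $t^\dag_e$ with root $e$, all other links being fresh:
\begin{align*}
 x^\dag_e &= e\inp x, &
 (t\gen u)^\dag_e &= {\gen}(e,f,a),\ D(f,g),\ t^\dag_g,\ u^\dag_a,\\
 v^\dag_e &= \oc(e,h)\{v^\bullet_h\}, &
 (\lambda x.t)^\bullet_h &= \lambda(h,b,c),\ C_x(c),\ t^\dag_b,\\
 (t\bd{x}{u})^\dag_e &= t^\dag_e,\ \bd{x}{u}^\dag, &
 \bd{x}{u}^\dag &= C_x(a),\ u^\dag_a.
\end{align*}
Thus $v^\bullet$ is the value $v$ without its box. We write $t^\dag$ for
$t^\dag_{e_0}$. An answer context is translated by $\emp^\ddag=\emptyset$ and
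$(A\bd{x}{u})^\ddag=A^\ddag,\bd{x}{u}^\dag$. As names do the wiring, the
composite $A^\ddag\circ t^\dag$ is the union $A^\ddag,t^\dag$, which is
$\plug{A}{t}^\dag$. It follows by induction that $A^\ddag$ is the union of
the translations of the bindings in $A^\flat$.

The next definition is the main step of the proof.

\begin{defi}[State of a flat form]
\label{def:state}
The state $\st{p}$ of a flat form $p$ is built as follows. Start with no
items and the token $(e_0\up,\square,\sr\cs\square)$, and read $p$ from left
to right. If the current token is $(e\up,S,B)$, the next letter adds items
and replaces the token as below, where $f,g,a$ are fresh.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 \text{letter} & \text{items added} & \text{new token}\\ \hline
 (\hole\lz u) & {\lz}(e,f,a),\ D(f,g),\ u^\dag_a & (g\up,@\cs S,\dm\cs B)\\
 (\hole\lr u) & {\lr}(e,f,a),\ D(f,g),\ u^\dag_a & (g\up,\sr\cs S,\dm\cs B)\\
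 (v\lr\hole)  & {\lr}(e,f,a),\ v^\bullet_f       & (a\up,S,\sr\cs B)\\
 (t\rl\hole)  & {\rl}(e,f,a),\ D(f,g),\ t^\dag_g & (a\up,S,\sr\cs B)\\
 (\hole\rl v) & {\rl}(e,f,a),\ D(f,g),\ v^\dag_a & (g\up,@\cs S,\dm\cs B)\\
 \lk{x}       & e\inp x,\ C_x(a)                 & (a\up,S,e\cs B)\\ \hline
 \bd{x}{u}    & C_x(a),\ u^\dag_a                & (e\up,S,B)\\
 \W{t}        & t^\dag_e                         & (e\up,S,B)
\end{array}
\]
\end{defi}

A binding neither consults nor changes the token, so its place in the word
is irrelevant and $\st{p}$ is well defined. When there are no frames we get
\begin{equation}
 \st{\W{t}}=\Init(t^\dag),
 \qquad
 \st{A^\flat\W{v}}=\Init(A^\ddag\circ v^\dag)
 \to_\epsilon\Final(A^\ddag\circ v^\dag),
 \tag{$*$}\label{eq:ends}
\end{equation}
where the transition turns the token round at the box $v^\dag$.

\begin{thm}[Simulation]
\label{thm:sim}
If a reduction $\multimap_\chi$ in an evaluation of a pure closed term
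changes the flat form from $p$ to $p'$, then
$\st{p}\to_\epsilon^n\to_\chi\st{p'}$ for some $n\leq 3$. Any box opened or
copied on the way is the translation of the value in the window of $p$.
\end{thm}

\begin{proof}
By Lem.~\ref{lem:flat}(a), $p=PL$ and $p'=PR$ for a flat rule
$L\leadsto R$. In both states, reading $P$ gives the same items and the same
token $(e\up,S,B)$. We therefore display only what $L$ and $R$ contribute.
Two sequences recur, each a pass followed by a rewrite:
\begin{align*}
 D(f,g),\ v^\dag_g\quad(g\up,S',\dm\cs B)
 &\ \to_\epsilon\to_\epsilon\ v^\bullet_f\quad(f\up,S',B),
 \tag{open}\\
 {\gen}(e,f,a),\ (\lambda x.t)^\bullet_f,\ u^\dag_a\quad(f\up,@\cs S,B)
 &\ \to_\epsilon\to_\beta\ C_x(a),\ u^\dag_a,\ t^\dag_e\quad(e\up,S,B).
 \tag{fire}
\end{align*}
The result of (fire) is the contribution of $\bd{x}{u}\W{t}$.

\smallskip\noindent\emph{Rules (1), (3), (6).}
Both sides contribute ${\gen}(e,f,a),D(f,g),t^\dag_g,u^\dag_a$. The token
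$(e\up,S,B)$ passes the application node, and in (1) and (3) also the
$D$-node. It becomes $(g\up,@\cs S,\dm\cs B)$, $(g\up,\sr\cs S,\dm\cs B)$
and $(a\up,S,\sr\cs B)$ respectively.

\smallskip\noindent\emph{Rule (7).}
Both sides contribute ${\rl}(e,f,a),D(f,g),t^\dag_g,v^\dag_a$, and the
token moves by
\[
 (a\up,S,\sr\cs B)\to(a\dn,S,\oc\cs B)\to(f\up,@\cs S,B)
 \to(g\up,@\cs S,\dm\cs B).
\]

\noindent\emph{Rule (9).}
Both sides contribute $e\inp x,C_x(a),u^\dag_a$, and
$(e\up,S,B)\to(a\up,S,e\cs B)$.

\smallskip\noindent\emph{Rule (4).}
$L$ contributes ${\lr}(e,f,a),D(f,g),v^\dag_g,u^\dag_a$ with the token
$(g\up,\sr\cs S,\dm\cs B)$. After (open) the items are those of $R$, and
$(f\up,\sr\cs S,B)\to(f\dn,\lambda\cs S,B)\to(a\up,S,\sr\cs B)$.

\smallskip\noindent\emph{Rules (2), (8).}
$L$ contributes ${\gen}(e,f,a),D(f,g),(\lambda x.t)^\dag_g,u^\dag_a$ with
the token $(g\up,@\cs S,\dm\cs B)$, where $u=v$ in (8). Apply (open) and
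then (fire).

\smallskip\noindent\emph{Rule (5).}
$L$ contributes ${\lr}(e,f,a),(\lambda x.t)^\bullet_f,v^\dag_a$. The token
moves by $(a\up,S,\sr\cs B)\to(a\dn,S,\oc\cs B)\to(f\up,@\cs S,B)$, and
(fire) applies.

\smallskip\noindent\emph{Rule (10).}
$L$ contributes $e\inp x,C_x(a),v^\dag_a$ with the token $(a\up,S,e\cs B)$,
which enters the box and raises the flag $\oc$. By closedness, each free
variable $y$ of $v$ is bound by a substitution whose scope contains the
window. Hence $y\neq x$ and $P$ contributes $C_y$, so the box can be copied.
The result is $C_x(a),v^\dag_a,(v')^\dag_e$ with the token $(e\up,S,B)$,
which is the contribution of $R$.
\end{proof}

\section{Time-Cost Analysis}
\label{sec:cost}

We first count steps and then price them. We write $|\ev|_\chi$ and
$|\ex|_\chi$ for the number of steps labelled $\chi$ in an evaluation $\ev$
and an execution $\ex$.

\begin{prop}[Number of reductions]
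\label{prop:count}
Let $\ev\colon\W{t}\multimap^*\plug{A}{\W{v}}$ be an evaluation of a pure
closed term, and let $b=|\ev|_\beta$. Then $|\ev|_\sigma\leq 2b+1$ and
$|\ev|_\epsilon\leq 4b+1$.
\end{prop}

\begin{proof}
Let $n_i$ be the number of uses of rule $(i)$, so that $b=n_2+n_5+n_8$. By
Lem.~\ref{lem:flat}(a) we may argue on the flat rules. Each of the six
kinds of frame is pushed by one rule and popped by one rule, and there are
no frames at the start or at the end. Therefore
\[
 n_1=n_2,\qquad n_3=n_4=n_5,\qquad n_6=n_7=n_8,\qquad n_9=n_{10}.
\]
Call a use $\bd{x}{u}\W{x}\leadsto\lk{x}\W{u}$ of rule (9) a \emph{hit} if
$u$ is a value, and a \emph{miss} otherwise.

A miss consumes a binding of a non-value. Only rule (2) creates such
bindings, so there are at most $n_2$ misses.

A hit starts with a non-value in the window and leaves a value there. So
between two hits some step replaces a value in the window by a non-value.
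Only (2), (4), (5), (7) and (8) can do so, and there are at most
$1+n_2+n_4+n_5+n_7+n_8$ hits.

Adding up, $|\ev|_\sigma=n_{10}=n_9\leq 1+2(n_2+n_5+n_8)=2b+1$. Finally,
\[
 |\ev|_\epsilon=n_1+n_3+n_4+n_6+n_7+n_9\leq 2b+n_9\leq 4b+1.\qedhere
\]
\end{proof}

The cost model is the pointer implementation of~\cite[Sec.~5]{MG19}. Links
and nodes are records that point to their neighbours and to the box that
directly contains them, except that a contraction node does not point to
its inputs. Auxiliary doors are not stored. A pass or a $\beta$-rewrite
handles a bounded number of pointers and takes constant time. Opening or
copying a box is done by traversing it, and attaching a wire to a
contraction node, or detaching one, changes a single pointer. These two
rewrites thus take time linear in the number of items in the box.

\begin{thm}[Soundness, completeness and time cost]
\label{thm:main}
Let $t$ be a pure closed term. The evaluation $\ev$ of $t$ terminates if
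and only if the execution $\ex$ on $t^\dag$ terminates. In that case they
have the forms
\[
 \ev\colon\W{t}\multimap^*\plug{A}{\W{v}},\qquad
 \ex\colon\Init(t^\dag)\to^*\Final(A^\ddag\circ v^\dag)
\]
with the same $A$ and $v$, and $|\ex|_\beta=|\ev|_\beta$. The execution has
at most $28\,|\ev|_\beta+9$ transitions. Its time cost is
$\mathcal{O}(|t|\cdot|\ev|_\beta)$, or constant if $|\ev|_\beta=0$.
\end{thm}

\begin{proof}
We have $\st{\W{t}}=\Init(t^\dag)$ and the machine is deterministic. So
$\ex$ begins with the concatenation of the non-empty sequences that
Thm.~\ref{thm:sim} assigns to the reductions of $\ev$. If $\ev$ is infinite,
so is $\ex$. Otherwise $\ev$ ends in some $\plug{A}{\W{v}}$, by
Lem.~\ref{lem:flat}(c), and by~\eqref{eq:ends} the execution stops one
transition later in $\Final(A^\ddag\circ v^\dag)$. This proves both
directions, and the equation $|\ex|_\beta=|\ev|_\beta$.

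Let $b=|\ev|_\beta$. By Prop.~\ref{prop:count} there are at most $7b+2$
reductions, hence at most $4(7b+2)+1=28b+9$ transitions. A box that is
opened or copied translates a value in the window. That value has size at
most $|t|$ by Lem.~\ref{lem:flat}(b), so the box has at most $3|t|$ items.
Every transition therefore costs $\mathcal{O}(|t|)$, which gives the bound
when $b\geq1$. If $b=0$ then $n_1=n_3=n_6=0$, so the closed term $t$ is a
value and $\ex$ is a single pass.
\end{proof}

As in~\cite{MG19}, the final graph represents the answer without recording
how its substitutions were ordered or nested. Accattoli calls a machine
\emph{efficient} when its running time is linear both in the size of the
input and in the number of $\beta$-transitions~\cite[Def.~7.1]{Acc16}.

\begin{cor}
The rewrites-first DGoIM is an efficient implementation of call-by-need
and of both orders of call-by-value.
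\end{cor}

\section{Contexts vs.\ Journeys}
\label{sec:compare}

In~\cite[Sec.~4]{MG19}, a state represents an enriched term only if the
token can reach it from the root by passes alone, arriving at its position
for the first time. To learn what is on top of a stack, one must run this
journey backwards. To restore the invariant, one must show that the
relevant part of the journey avoids the rewritten part of the graph. This
takes reversibility of passes, a continuity lemma, a lemma on traversing
evaluation contexts, and a six-case analysis of where the token has been.
In Def.~\ref{def:state} the tops of the stacks are given by the last frame,
and the rest is preserved because the prefix $P$ does not change, so none
of those arguments is needed. The price is Lem.~\ref{lem:flat}. It takes
the place of the sub-term lemma of~\cite{MG19} and, together with named
links, of the multiset-indexed translation of contexts and its four
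decomposition properties.

In~\cite[Sec.~5]{MG19}, substitution steps are bounded by passing to the
linear substitution calculus and applying~\cite{ASC14}. Search steps are
bounded with two measures, at the loss of a factor $|t|$. Because of that
loss, the expensive transitions that open boxes must be counted separately,
with a third measure and an invariant on boxes.
Prop.~\ref{prop:count} replaces all of these counts. It has no factor
$|t|$, so we can afford to charge every transition at the highest rate. It
does rely on termination, which the bounds of~\cite{MG19} also assume: an
unfinished evaluation can enter many applications before its first
beta-reduction.

\section{Related Work and Conclusion}
\label{sec:related}

The calculus, the machine, the translation of terms and the main theorem
are due to Muroya and Ghica, and so is the plan of simulating each
reduction by at most four transitions. All three of their
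presentations~\cite{MG17,MG18,MG19} specify the token by a journey from the
root. Later work on hypernets~\cite{Mur19,GMW19} develops token-guided
rewriting towards observational equivalence, and we know of no shorter
proof of the theorem in the literature. Guiding rewrites by a token was
proposed earlier by Sinot~\cite{Sin05,Sin06}.

The flat rules form a stack-and-heap machine of a familiar kind. For
call-by-need they are a variant of Sestoft's machine~\cite{Ses97}, with
$\lk{x}$ as the update marker. Danvy and Zerny~\cite{DZ13} relate such
machines to storeless ones. Accattoli, Barenbaum and Mazza~\cite{ABM14}
decode machine stacks into evaluation contexts, up to an equivalence that
moves explicit substitutions. Our flattening runs that idea in the
opposite direction.

The linear bound on substitution steps is a theorem of Accattoli and
Sacerdoti Coen~\cite{ASC14}, and our count of misses is a form of the
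standard fact that a substitution is evaluated at most once. Bounding a
complete run of a stack machine linearly by its essential steps goes back
at least to Sands, Gustavsson and Moran~\cite{SGM02}.
Prop.~\ref{prop:count} is a direct proof of bounds of this kind for the
sub-machine semantics. For strong call-by-need, Biernacka, Charatonik and
Drab~\cite{BCD26} obtain a bilinear bound with a potential function.

Our contribution is the explicit description of the state in
Def.~\ref{def:state}, and the short proof that it allows. It shows that
between reductions the rewrites-first DGoIM is a stack-and-heap machine,
whose stack is laid out along the path from the root to the token.

\end{document}
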